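# Transitive closure logic on trees: definability is undecidable, and determinism is weaker

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that it is undecidable whether a regular tree language is definable in first-order logic with unary transitive closure. The same holds for the positive and deterministic fragments of this logic, for nondeterministic tree-walking automata, and for pebble automata. We also construct a single tree-walking automaton that is equivalent to no deterministic pebble automaton, whatever the number of pebbles. Thus deterministic transitive closure is strictly weaker than transitive closure on trees.

## 1. Introduction

Fülöp and Vogler [10] showed that a *branching* transitive closure operator captures the regular tree languages, also in the weighted setting. Ordinary transitive closure does not. This raises two questions. Can one tell which regular languages need branching? And does ordinary transitive closure need nondeterminism?

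Trees are finite, ranked and ordered. FO+TC is first-order logic with transitive closure of definable binary relations on nodes. FO+posTC and FO+DTC are its positive and deterministic fragments. TWA and DTWA denote nondeterministic and deterministic tree-walking automata. Pebbles have nested lifetimes.

### Previous results

- Bojańczyk and Colcombet [2, 3] proved that DTWA are weaker than TWA, and that TWA do not recognize all regular languages. Martynova and Okhotin [11] proved that TWA are not closed under complement.
- Engelfriet and Hoogeboom [9] proved that deterministic and nondeterministic pebble automata capture FO+DTC and FO+posTC, respectively.
- Bojańczyk, Samuelides, Schwentick and Segoufin [4] proved that pebble automata do not recognize all regular languages. For each $k$ they also found a TWA language, depending on $k$, that no deterministic $k$-pebble automaton recognizes. This does not separate FO+DTC from FO+posTC.
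- Ten Cate and Segoufin [8] proved that FO+TC is weaker than monadic second-order logic (MSO), and that it is equivalent to nested TWA.
- Bojańczyk [1] proved that *separability* of two regular tree languages by a DTWA is undecidable. He notes that the proof depends both on determinism and on considering separation rather than membership.

To my knowledge, the decidability of membership in these classes and the strictness of FO+DTC $\subseteq$ FO+TC have remained open.

### New results

**Theorem A.** Let $\mathcal C$ be a class of FO+TC-definable tree languages. Suppose $\mathcal C$ contains every language that is recognized both by a TWA and by a deterministic one-pebble automaton. Then it is undecidable whether a given bottom-up tree automaton recognizes a language in $\mathcal C$.

This covers FO+TC, FO+posTC, FO+DTC and TWA. It also covers deterministic and nondeterministic $k$-pebble automata for each $k\ge1$. The translation from automata to formulas in [10] is effective, so it is undecidable whether a branching transitive closure formula has an equivalent in FO+TC.

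**Theorem B.** Some TWA language is not definable in FO+DTC. Hence pebble automata cannot be determinized, even with additional pebbles, and FO+DTC $\subsetneq$ FO+posTC.

Theorem A comes from a connection with finite groups. A **table** is a finite set $X$ with a partial binary operation and an element $1$ such that, for every $x\in X$,

$$1x=x1=x,\qquad\text{and}\qquad x\bar x=1\ \text{ for some }\bar x\in X.$$

Associativity is not assumed. A *homomorphism* from $X$ to a group is a map $h$ with $h(x)h(y)=h(xy)$ whenever $xy$ is defined. If a subset of a group contains $1$ and is closed under inverses, it *induces* a table, in which a product is defined exactly when it lies in the subset.

A *term* over $X$ is a tree whose inner nodes carry the binary symbol $\cdot$ and whose leaves carry elements of $X$. It is *valid* if its bottom-up evaluation is defined, and it then has a *value*. Let $L_X$ be the set of terms that are invalid or have a value other than $1$. This language is effectively regular.

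**Theorem C.** Let $X$ be a table with at least two elements.

1. If $X$ is induced by a subset of a finite group, then $L_X$ is recognized by a TWA and by a deterministic one-pebble automaton.
2. If every homomorphism from $X$ to a finite group is trivial, then $L_X$ is not definable in FO+TC.

For example, part 2 applies to $X=\{1,x,y\}$ with $xx=xy=yx=1$ and $yy=y$. So a three-state deterministic bottom-up automaton already witnesses the separation of [8].

Neutral patterns (Lemma 1) and the analysis of depth-first searches (Section 4.2) adapt ideas from [2, 3]. Hiding information one nesting level at a time follows [4, 8]. The versions needed here are proved in full.

## 2. Preliminaries

Atomic formulas express labels, the $i$-th child relation, ancestry and equality. Formulas are built using Boolean connectives, $\exists$, and $[\mathrm{TC}_{u,v}\theta](p,q)$. The last formula says that there is a path from $p$ to $q$, possibly of length zero, whose steps satisfy $\theta(u,v)$. The formula $\theta$ may have parameters. In FO+DTC it must be *functional*: in every tree and for all parameters, each $u$ has at most one successor $v$.

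All these formulas are expressible in MSO. Each is therefore evaluated by a deterministic bottom-up automaton reading a tree with the free variables marked.

A TWA is a finite automaton that moves along the edges of a tree and sees the label and child number of its current node. It starts and accepts at the root.

A *pattern* is a tree with holes in place of some subtrees. Holes are not nodes. A *context* has one hole $\square$, and composition of contexts is written by juxtaposition.

**Lemma 1.** Let $\mathcal B$ be a nonempty set of trees closed under the symbol $\cdot$. Call a pattern *blank* if it is built by $\cdot$ from holes and members of $\mathcal B$. Let $\sim$ be an equivalence on patterns that respects substitution and has finitely many classes of contexts. Then there are a blank tree $b$, a blank context $e$ and a blank two-hole pattern $m$ such that:

1. $ee\sim e$ and $m(b,\square)\sim e\sim m(\square,b)$.
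2. Both $b$ and $m$ begin with a copy of $e$, and $m$ has a copy of $e$ directly above each hole.
3. For every blank context $P$, some positive power of $ePe$ is equivalent to $e$.

*Proof.* The nonempty blank contexts form a finite semigroup $S$ modulo $\sim$. Choose an idempotent $e$ in its minimal ideal. Then $eSe$ is a group with identity $e$, which gives (3).

Choose $t\in\mathcal B$ and put

$$b_0=e[t],\qquad m_0=e[\,e[\square]\cdot e[\square]\,],\qquad \lambda=m_0(b_0,\square),\qquad \rho=m_0(\square,b_0).$$

Let $\lambda',\rho'$ be contexts of the form $ePe$ that represent the inverses of $\lambda,\rho$ in $eSe$. Set $m=m_0(\rho',\lambda')$ and $b=m_0(b_0,b_0)$. Then (2) holds.

Since $b=\rho[b_0]=\lambda[b_0]$, we have $\rho'[b]\sim b_0\sim\lambda'[b]$. Hence $m(b,\square)\sim\lambda\lambda'\sim e$ and $m(\square,b)\sim\rho\rho'\sim e$. ∎

## 3. From formulas to walking automata

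Let $\Phi$ be a finite set of formulas. Trees $s,t$ are **$\Phi$-interchangeable** if

$$C[s]\models\varphi(\alpha)\iff C[t]\models\varphi(\alpha)$$

for every $\varphi\in\Phi$, every context $C$, and every assignment $\alpha$ of the free variables to nodes of $C$. This is an equivalence relation preserved by contexts. It is unchanged if we add to $\Phi$ an atomic formula or a Boolean combination of members of $\Phi$.

In this section $X$ is any finite set with a distinguished element $1$. A *padding* of a term is obtained by repeatedly replacing a subterm $S$ by $S\cdot Z$ or $Z\cdot S$, where all leaves of $Z$ are $1$. Given trees $\mathbf t=(t_x)_{x\in X}$, write $T[\mathbf t]$ for the result of substituting $t_x$ for every leaf $x$ of $T$.

**Lemma 2.** Let $(t_x)_{x\in X}$ be pairwise $\Phi$-interchangeable trees over an alphabet containing $\cdot$. Let $\psi$ be $\exists u\,\theta$ or $[\mathrm{TC}_{u,v}\theta](p,q)$, where $\theta\in\Phi$. Then one can assign a padding $T^\sharp$ to each term $T$, and find finitely many TWA on terms, with the following property:

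> If $T$ and $U$ are accepted by the same automata in this collection, then $T^\sharp[\mathbf t]$ and $U^\sharp[\mathbf t]$ are $(\Phi\cup\{\psi\})$-interchangeable.

If $\psi=\exists u\,\theta$, or if $\theta$ is functional, the automata can be chosen deterministic.

*Proof.* Take deterministic bottom-up automata for the formulas in $\Phi$. Call two patterns over $X$ equivalent if, after substitution of $\mathbf t$ and with no variables marked, they induce the same maps on states. Apply Lemma 1, with $\mathcal B$ the set of terms all of whose leaves are $1$.

Let $b_x$ be $b$ with its first leaf changed to $x$. To obtain $T^\sharp$, replace each inner node of $T$ by $m$, replace each leaf $x$ by $b_x$, and put $e$ on top. This is a padding of $T$.

Replacing every $t_x$ by $t_1$ in $T^\sharp[\mathbf t]$ gives a tree that the bottom-up automata cannot distinguish from $b[\mathbf t]$. So all the trees $T^\sharp[\mathbf t]$ are $\Phi$-interchangeable.

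It remains to handle $\psi$. Since $\psi$ is evaluated by a finite bottom-up automaton, the pairs $(C,\alpha)$ define only finitely many sets $\{s: C[s]\models\psi(\alpha)\}$. It therefore suffices to fix $(C,\alpha)$ and construct an automaton for

$$\{T: C[T^\sharp[\mathbf t]]\models\psi(\alpha)\}.$$

Divide the nodes of $C[T^\sharp[\mathbf t]]$ into *blocks*. The top block comes from $Ce$. Each node of $T$ contributes one block, coming from $m$ or some $b_x$. Regard the top block as an extra node above the root of $T$. The *position* of a node consists of the kind of its block and its location inside that block. There are finitely many positions.

The route from the block of $u$ to the block of $v$ climbs to their lowest common ancestor $a$ and then descends. Its *outline* records two things about each of the climb and the descent: whether its length is $0$, $1$ or at least $2$ ("long"), and which hole of $a$ it uses, if any.

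*Claim.* The truth of $\theta(u,v)$ depends only on the two positions and the outline, and not otherwise on $T$.

To see this, replace $t_x$ by $t_1$ in every leaf block that contains neither $u$ nor $v$. By interchangeability this preserves the truth of $\theta$. Every subterm hanging off the route now contributes a tree equivalent to $b$. The interior of a long climb or descent is a nonempty composition of contexts equivalent to $m(b,\square)$ or $m(\square,b)$, so it is equivalent to $e$. If $a$ is not the top block, the context between $C$ and $a$ is also equivalent to $e$. This proves the claim.

For $\psi=\exists u\,\theta$, the same argument shows that $\theta(u)$ depends only on the position of $u$. A depth-first traversal of $T$ then decides $\psi$.

For a transitive closure, a TWA follows a $\theta$-path by standing on the current block and storing the current position. To make a step, it chooses a position and an outline that satisfy $\theta$, and walks along any route with that outline. The top block, which contains both endpoints, is handled in the finite control at the root.

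Suppose now that $\theta$ is functional, that $\theta(u,v)$ holds, and that $v$ is outside the top block. We show that the route has no long part.

- If the descent is long, replace the subterm $S$ of $T$ at the block of $v$ by $S\cdot S$.
- If only the climb is long, then $a$ is an inner node of $T$. Write its subterm as $S\cdot S'$, say with the block of $u$ in $S$, and replace it by $(S\cdot S')\cdot S'$. The other side is symmetric.

In either case the new tree has two nodes with the position of $v$ and the original outline from $u$. By the claim both are successors of $u$, contradicting functionality.

Thus every step ends in the top block or at distance at most two in $T$. A DTWA can find the unique next step, if there is one, by inspecting this neighbourhood. It accepts if it reaches the endpoint $q$. ∎

## 4. Walking automata and finite groups

This section proves the main lower bound.

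**Proposition 3.** Suppose every homomorphism from the table $X$ to a finite group is trivial. For any finite collection of TWA there are valid terms $T_x$ of value $x$, for $x\in X$, that are all accepted by the same automata in the collection.

We will extract from the automata a permutation for each letter of $X$. The hypothesis then lets us cancel these permutations without changing the value of a term.

### 4.1 Graphs and behaviours

A TWA can be presented by finite directed graphs. An *interface* is a copy of a fixed finite set $Q$, whose elements record a state and a direction of crossing an edge. Each leaf label has a graph with one interface. The symbol $\cdot$ has a graph with a top, a left and a right interface. The graph of a pattern is obtained by gluing interfaces.

A child-number test is implemented by visiting the parent and returning. Starting, accepting and recognizing the root are handled by a fixed graph attached on top. For several automata we take disjoint unions.

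The *behaviour* of a pattern is the reachability relation among the vertices of its top and hole interfaces. Paths may pass through interface vertices. Behaviours compose monotonically, and the behaviour of a term determines which automata accept it.

Apply Lemma 1 to equality of behaviours, with $\mathcal B$ the set of valid terms of value $1$. Write

$$s*t=m(s,t),\qquad \ell_x=e[x].$$

Blank contexts preserve values, and $s*t$ evaluates like $s\cdot t$. A term or pattern is *assembled* if it is a nonempty composition of the pieces $e$, $m$, $b$ and $\ell_x$.

Let $\varepsilon$ be reachability within the middle interface of $ee$. Add the pairs of $\varepsilon$ as edges at every interface of every piece. In an assembled pattern, each interface between two pieces lies between two copies of $e$, so the added edges are redundant there. Consequently:

- All equivalences between assembled patterns remain true.
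- The new behaviour of an assembled term $t$ determines the original behaviour of $e[t]$.

From now on we use the new graphs. They have the following property.

**(Loops)** In an assembled blank context, reachability within either interface is exactly $\varepsilon$. The same holds for each of the three interfaces of $m$.

For $e$, simulate its new graph by the middle copy in the original graph of $eee$, and use $ee\sim e$. Any assembled blank context $P$ satisfies $P\sim ePe$, so $P^n\sim e$ for some $n$. It is both the top part and the bottom part of $P^n$, which gives the assertion for $P$. Finally, $m$ is part of both $b*\square$ and $\square*b$.

We use the following relations on $Q$, composed from left to right.

| Relation | Meaning |
|---|---|
| ${\downarrow}$ and ${\uparrow}$ | top to hole, and hole to top, in $e$ |
| $m_{ij}$ | interface $i$ to interface $j$ in $m$, where $0,1,2$ mean top, left, right |
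| $R_t$ | top to top in the assembled term $t$ |
| $B$ | $R_b$ |
| $\Lambda_t$ | top to hole in $t*\square$ |

By (Loops), consecutive visits to the same child of $m$ can be merged. Hence

$$\Lambda_t=m_{02}\cup m_{01}R_tm_{12},\qquad
{\downarrow}=m_{02}\cup m_{01}Bm_{12}=m_{01}\cup m_{02}Bm_{21}. \tag{1}$$

Attaching $e$ at an interface does not change a behaviour. Cutting paths at their first and last visits to the joint interface gives

$$\begin{gathered}
{\downarrow}={\downarrow}{\downarrow},\qquad {\uparrow}={\uparrow}{\uparrow},\qquad R_t=\varepsilon\cup{\downarrow}R_t{\uparrow},\\
m_{0i}={\downarrow}m_{0i}{\downarrow},\qquad m_{i0}={\uparrow}m_{i0}{\uparrow},\qquad m_{ij}={\uparrow}m_{ij}{\downarrow}
\end{gathered}\tag{2}$$

for $\{i,j\}=\{1,2\}$. In particular, $\Lambda_t={\downarrow}\Lambda_t{\downarrow}$.

Call $d$ a *down state* if $d\downarrow d$, and $u$ an *up state* if $u\uparrow u$. Since ${\downarrow}={\downarrow}^n$ for all $n\ge1$, every pair in ${\downarrow}$ factors through a down state. Likewise, every pair in ${\uparrow}$ factors through an up state. By (2), we may therefore assume that every visit to a child of $m$ starts in a down state and ends in an up state.

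All these properties are preserved by exchanging left and right, and by reversing all edges.

### 4.2 Sweeps

A down state $d$ *skips left* if $d\,m_{02}\,d$, and *skips right* if $d\,m_{01}\,d$. An up state $u$ *skips left* if $u\,m_{20}\,u$, and *skips right* if $u\,m_{10}\,u$. In each case the state passes through $m$ without visiting the named child.

**Lemma 4.** Every down state and every up state skips at least one side.

*Proof.* By reversal it suffices to treat down states. Suppose there is a counterexample. Choose one, $d$, such that every counterexample $d'$ with $d\downarrow d'$ also satisfies $d'\downarrow d$.

By (1) there are down states $d_1,d_2$ and up states $u_1,u_2$ with

$$d\;m_{01}\;d_1\;B\;u_1\;m_{12}\;d,\qquad d\;m_{02}\;d_2\;B\;u_2\;m_{21}\;d.$$

We have $d\downarrow d_1$. We cannot have $d_1\downarrow d$, since that would give $d\,m_{01}\,d$. By the choice of $d$, the state $d_1$ skips some side.

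By (2), $d\,B\,u_2$. We also have $d_1\,B\,u_2$, by the following path in $b*b\sim b$. Go from the top to the left interface in state $d_1$, using $\square*b\sim e$. Follow $d_1\,B\,u_1\,m_{12}\,d\,B\,u_2$. Return to the top in state $u_2$, using $b*\square\sim e$.

If $d_1$ skips right, then $d_1\,m_{01}\,d_1\,B\,u_1\,m_{12}\,d$. If it skips left, then $d_1\,m_{02}\,d_1\,B\,u_2\,m_{21}\,d$. Either way (1) gives $d_1\downarrow d$, a contradiction. ∎

A **sweep** is a pair $(d,u)$ in which $d$ is a down state that skips right, $u$ is an up state that skips left, and

$$d\;B\;u\;m_{12}\;d.$$

These are the moves of a left-to-right depth-first search.

**Lemma 5.**

1. Every down state $d$ that does not skip left belongs to a sweep $(d,u)$.
2. Every up state $u$ that does not skip right belongs to a sweep $(d,u)$ in which $d$ does not skip left.
3. If the down state $d$ skips right and $(c,u)$ is a sweep, then $d\,\Lambda_t\,c\iff d\,R_t\,u$ for every assembled term $t$.

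*Proof.* (1) By Lemma 4, $d$ skips right. Equations (1) and (2) give an up state $u$ with $d\,B\,u\,m_{12}\,d$.

Suppose $u$ skips right. Then $d\,m_{01}\,d\,B\,u\,m_{10}\,u$ is a top-to-top path in $b*\square$, so $d\,\varepsilon\,u$. Now the path $d\,m_{01}\,d\,\varepsilon\,u\,m_{12}\,d$ lies within $m$, so $d$ skips left, a contradiction. By Lemma 4, $u$ skips left.

(2) Reversing edges and exchanging sides in part (1) gives a sweep $(d,u)$. If $d$ skipped left, the path $d\,m_{02}\,d\,B\,u\,m_{20}\,u$ would give $d\,\varepsilon\,u$. Then $u\,m_{12}\,d\,\varepsilon\,u\,m_{20}\,u$ would show that $u$ skips right.

(3) If $d\,R_t\,u$, use the path $d\,m_{01}\,d\,R_t\,u\,m_{12}\,c$. If $d\,\Lambda_t\,c$, use the path $d\,\Lambda_t\,c\,B\,u\,m_{20}\,u$ in $t*b\sim t$. ∎

Call down states $d,c$ equivalent if $d\downarrow c\downarrow d$. The relation ${\downarrow}$ partially orders the equivalence classes. By (2), skipping a side is a property of a class. Let $D$ contain one representative of each class that does not skip left. All members of $D$ skip right.

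For $d,c,c'\in D$ and assembled terms $s,t$ we have

$$d\;\Lambda_s\;c\;\Lambda_t\;c'\quad\Longrightarrow\quad d\;\Lambda_{s*t}\;c'. \tag{3}$$

Indeed, take a sweep $(c',u)$. Lemma 5(3) gives $c\,R_t\,u$. So $d\,\Lambda_s\,c\,R_t\,u\,m_{20}\,u$ is a top-to-top path in $s*t$, and Lemma 5(3) applies again.

### 4.3 Each letter gives a permutation

**Lemma 6.** Let $T$ be an assembled term of value $1$. There is a permutation $\pi$ of $D$ such that

$$d\,\Lambda_T\,c\iff\pi(d)\downarrow c\qquad(d,c\in D).$$

Moreover, if $(\pi(d),v)$ is a sweep, then $(d,v)\notin\varepsilon$.

*Proof.* The context $T*\square$ is blank, so its $n$-th power is equivalent to $e$ for some $n\ge2$. Put $F=\Lambda_T$ and $F'=F^{n-1}$. By (Loops), $FF'=F'F={\downarrow}$.

For each down state $d$, choose $\pi(d)$ with $d\,F\,\pi(d)\,F'\,d$. Then $\pi(d)$ is a down state. From $F'F={\downarrow}$ and $F{\downarrow}=F$ we obtain

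$$d\,F\,c\iff\pi(d)\downarrow c.$$

For down states $d,c$ it follows that

$$d\downarrow c\iff d\,F\,\pi(c)\iff\pi(d)\downarrow\pi(c).$$

So $\pi$ induces an automorphism of the finite poset of classes. Such an automorphism fixes every element that is comparable with its image.

If $d$ skips left, then $d\,F\,d$, so $\pi(d)\downarrow d$ and the class of $d$ is fixed. Hence $\pi$ permutes the other classes, and we may regard it as a permutation of $D$.

Finally, suppose $d\in D$ and $d\,\varepsilon\,v$ for a sweep $(\pi(d),v)$. The path $d\,m_{01}\,d\,\varepsilon\,v\,m_{12}\,\pi(d)$ gives $d\,m_{02}\,\pi(d)$. Then $d\downarrow\pi(d)$, so $\pi(d)=d$ and $d$ skips left. This contradicts $d\in D$. ∎

**Lemma 7.** For every $x\in X$, the relation $\Lambda_{\ell_x}$ contains a permutation $\sigma_x$ of $D$.

*Proof.* Put $s=\ell_x$ and $T=s*\ell_{\bar x}$. This term has value $1$. Let $\pi$ be its permutation from Lemma 6.

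Fix $d\in D$ and a sweep $(\pi(d),v)$. Then $d\,R_T\,v$ by Lemma 5(3), and $(d,v)\notin\varepsilon$. We will find $\sigma_x(d)\in D$ such that

$$d\,\Lambda_s\,\sigma_x(d),\qquad\text{and every }a\in D\text{ with }a\,\Lambda_s\,\sigma_x(d)\text{ satisfies }a\,R_T\,v. \tag{4}$$

Take a path from $d$ to $v$ in $T$. It must visit a child. After merging consecutive visits and using (2), we may assume that it begins in one of these ways:

- (i) $d\;m_{02}\;c$;
- (ii) $d\;m_{01}\;d\;R_s\;u\;m_{12}\;c$;
- (iii) $d\;m_{01}\;d\;R_s\;u\;m_{10}\;v$.

Here $u$ is an up state. In (i) and (ii), $c$ is a down state at the right interface, from which the path continues to $v$.

*Suppose $c$ occurs and does not skip left.* Let $\sigma_x(d)$ be its representative in $D$. Then (4) holds, since any path that reaches $c$ at the right interface can continue to $v$.

*Suppose $u$ occurs and does not skip right.* Take a sweep $(c',u)$ from Lemma 5(2), and let $\sigma_x(d)$ represent $c'$. By Lemma 5(3), for $a\in D$ the condition $a\,\Lambda_s\,\sigma_x(d)$ is equivalent to $a\,R_s\,u$. It holds for $a=d$. Any such $a$ can enter $s$, leave in state $u$, and continue to $v$. So (4) holds.

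*Otherwise $u$ skips right and $c$ skips left, whenever they occur.* We show that this is impossible. Consider the blank context

$$P=(T*\square)*T.$$

In cases (ii) and (iii), descend in state $d$ to the copy of $s$ in the first $T$. Leave it in state $u$, and climb to the left interface of the outermost $m$. This is possible because $d$ and $u$ skip right. In case (iii), finish with $u\,m_{10}\,v$. In case (ii), use $u\,m_{12}\,c$ to reach the top of the second $T$. In case (i), reach that same point directly by $d\,m_{02}\,c$.

From there, $c$ reaches the right interface of the second $T$, because it skips left. Follow the rest of the original path to $v$ at the top of that $T$. Since $v$ skips left, it reaches the top of $P$.

In every case $P$ has a top-to-top path from $d$ to $v$. By (Loops), $d\,\varepsilon\,v$, a contradiction.

Thus $\sigma_x$ is defined on all of $D$. If $\sigma_x(a)=\sigma_x(d)$, then (4) and Lemma 5(3) give $a\,\Lambda_T\,\pi(d)$, that is, $\pi(a)\downarrow\pi(d)$. By symmetry $\pi(d)\downarrow\pi(a)$, so $a=d$. Therefore $\sigma_x$ is a permutation. ∎

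### 4.4 Proof of Proposition 3

Apply the preceding arguments also to the graphs with all edges reversed. This gives a set $D'$ representing the up states that do not skip left, and permutations $\sigma'_x$ of $D'$.

Put $h(x)=(\sigma_x,\sigma'_x)$, and let $G$ be the finite group these pairs generate. For a term $T$ with leaves $x_1,\dots,x_n$, put $h(T)=h(x_1)\cdots h(x_n)$.

**Step 1. Every $x\in X$ is the value of a term $U_x$ with $h(U_x)=1$.**

Let

$$N=\{h(T): T\text{ is valid and has value }1\}.$$

This set is nonempty and closed under products, so it is a subgroup of $G$.

The terms $x\cdot\bar x$ and $(x\cdot T)\cdot\bar x$ show that $h(x)h(\bar x)\in N$ and $h(x)Nh(\bar x)\subseteq N$. Hence $h(x)Nh(x)^{-1}\subseteq N$, and $N$ is normal.

If $xy=z$, then both $h(x)h(y)h(\bar z)$ and $h(z)h(\bar z)$ lie in $N$. So $x\mapsto h(x)N$ is a homomorphism from $X$ to $G/N$. By hypothesis it is trivial.

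Thus there is a term $T$ of value $1$ with $h(T)=h(x)^{-1}$. Take $U_x=x\cdot T$.

**Step 2. Every $x\in X$ is the value of an assembled term $w_x$ with $R_{w_x}\supseteq B$.**

Obtain $U_x^*$ from $U_x$ by replacing $\cdot$ by $*$ and each leaf $y$ by $\ell_y$. By (3) and Lemma 7, we have $d\,\Lambda_{U_x^*}\,d$ for every $d\in D$. By (1), the same holds for every down state that skips left.

Every pair in ${\downarrow}$ factors through one of these states. So the top-to-hole relation of $U_x^**\square$ contains ${\downarrow}$. By the reversed argument, its hole-to-top relation contains ${\uparrow}$.

Therefore $w_x=U_x^**b$ has value $x$ and satisfies

$$R_{w_x}\supseteq\varepsilon\cup{\downarrow}B{\uparrow}=B.$$

**Step 3. Equal behaviours.**

Choose a valid assembled term $t$ for which $R_t$ is maximal under inclusion, and let $y$ be its value. The term

$$s_x=(t*w_{\bar y})*w_x$$

is valid and has value $x$. By monotonicity,

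$$R_{s_x}\supseteq R_{(t*b)*b}=R_t.$$

Maximality gives equality. So the terms $T_x=e[s_x]$ all have the same original behaviour. ∎

## 5. Undecidability

### Proof of Theorem C

(1) Let $X$ be induced by a subset of a finite group $G$. A term belongs to $L_X$ exactly when the product of all its leaves in $G$ is not $1$, or some subterm has its leaf product outside $X$.

A deterministic automaton tests this by placing its pebble on each node in turn and multiplying the leaves below it.

A TWA first computes the total product $g$ by a depth-first traversal, and accepts if $g\ne1$. Otherwise it makes a second traversal in which it skips one nondeterministically chosen subterm. It computes the products $g_1$ and $g_2$ of the leaves before and after that subterm. The skipped subterm has product $g_1^{-1}g_2^{-1}$. The automaton accepts if this element lies outside $X$.

(2) Let $\varphi$ be an FO+TC sentence. List its subformulas as $\varphi_1,\dots,\varphi_n$, each after its own subformulas. We construct, for each $i$, valid terms $t_x$ of value $x$ that are pairwise $\{\varphi_1,\dots,\varphi_i\}$-interchangeable.

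For $i=0$, take $t_x=x$. Atomic formulas and Boolean connectives require no change.

For a quantifier or a transitive closure, take the automata from Lemma 2, and then the terms $T_x$ from Proposition 3. Replace $t_x$ by $T_x^\sharp[\mathbf t]$. Padding preserves values, and so does substituting a term of value $y$ for a leaf $y$. Hence the new terms have the required values, and they are interchangeable by Lemma 2.

At the end, the empty context shows that $\varphi$ has the same truth value on all $t_x$. But $t_1\notin L_X$, while $t_x\in L_X$ for $x\ne1$. So $\varphi$ does not define $L_X$. ∎

### Proof of Theorem A

We use the following result.

**Theorem (Bridson and Wilton [5]).** It is undecidable whether a finitely presented group has a nontrivial finite quotient.

Passing from a presentation to finitely many partial structures is also the approach of [6], and the link between partial tables and word problems goes back to Evans [7].

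Let $\Gamma$ be given by a finite presentation. Let $W$ consist of the empty word, the generators, all prefixes of relators, and the formal inverses of these words. Up to isomorphism, list all tables $X$ with $2\le|X|\le|W|$ that admit a surjection $f:W\to X$ such that:

- $f$ maps the empty word and every relator to $1$;
- $f(w)f(a)=f(wa)$ whenever $wa$ is a prefix of a relator and $a$ is its last letter;
- $f(w)f(w^{-1})=1$ for all $w\in W$.

These products are required to be defined. The list is finite and computable.

*Suppose $\Gamma$ has a nontrivial finite quotient.* The image of $W$ in that quotient induces a table $X$ on the list. By Theorem C(1), $L_X\in\mathcal C$.

*Suppose $\Gamma$ has no nontrivial finite quotient.* Let $X$ be on the list, with surjection $f$, and let $h$ be a homomorphism from $X$ to a finite group. By the three conditions, sending each generator $a$ to $h(f(a))$ defines a homomorphism on $\Gamma$, and this homomorphism sends every $w\in W$ to $h(f(w))$. It must be trivial. Since $f$ is onto, $h$ is trivial. By Theorem C(2), $L_X\notin\mathcal C$.

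So $\Gamma$ has a nontrivial finite quotient if and only if $L_X\in\mathcal C$ for some listed $X$. A membership algorithm for $\mathcal C$ would contradict the theorem of Bridson and Wilton. ∎

## 6. Deterministic transitive closure is weaker

Let $K$ be the set of terms over $\{1,a\}$ that have exactly three leaves $a$, and have a subterm containing the first two of them but not the third. Padding preserves membership and nonmembership in $K$.

A TWA $\mathcal A$ recognizes $K$ as follows. It checks that there are exactly three leaves $a$. It then traverses the term again, skips one guessed subterm, and checks that there is no $a$ before that subterm and exactly one after it.

We use two published facts.

- No DTWA recognizes $K$ (Bojańczyk and Colcombet [2]).
- Every DTWA is equivalent to one that always halts, so DTWA languages are closed under Boolean operations (Muscholl, Samuelides and Segoufin [12]).

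Together they give:

**(†)** For any finite collection of DTWA, some $T\in K$ and $U\notin K$ are accepted by the same automata in the collection.

We will nest $\mathcal A$ to unbounded depth. The obstacle is that an automaton cannot remember its state at every level of recursion. We remove it by giving each transition its own subtree, so that the return state is determined by the position in the input.

### Proof of Theorem B

Present $\mathcal A$ by graphs as at the start of Section 4.1, with interface $Q$. Let $R_1,R_a\subseteq Q^2$ be the behaviours of the two leaves. In this presentation, $\mathcal A$ can also run on terms whose leaves carry arbitrary relations on $Q$.

Use the alphabet with constants $\mathsf{true}$ and $\mathsf{false}$, a unary symbol $\mathsf{eval}$, the binary symbol $\cdot$, and a symbol $\mathsf{rel}$ of rank $|Q|^2$. Define *expressions*, *tuples* and their meanings by simultaneous induction.

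- The constants $\mathsf{true}$ and $\mathsf{false}$ are expressions with the obvious truth values.
- If $E_{pq}$ is an expression for each $(p,q)\in Q^2$, then $\mathsf{rel}((E_{pq})_{p,q})$ is a tuple. It denotes the relation $\{(p,q):E_{pq}\text{ is true}\}$.
- If $S$ is built from tuples by $\cdot$, then $\mathsf{eval}(S)$ is an expression. It is true if $\mathcal A$ accepts $S$ when each tuple is read as the relation it denotes.

Let $L$ be the set of true expressions.

**A TWA recognizes $L$.** A first traversal checks that the input is an expression, which is a local condition. The automaton then runs the following procedure.

At $\mathsf{true}$ it returns, and at $\mathsf{false}$ it gets stuck. At $\mathsf{eval}(S)$ it guesses a run of $\mathcal A$ on $S$, using $\mathsf{eval}$ as the root marker, and returns if the run accepts.

To use a pair $(p,q)$ at a tuple, it forgets its state and enters the child $E_{pq}$. If it returns from that child, it recovers $q$ from the child number and resumes the run.

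This needs finitely many states. By induction on expressions, the automaton can return from an expression exactly when that expression is true.

**$L$ is not definable in FO+DTC.** Proceed through the subformulas of an FO+DTC sentence, as in the proof of Theorem C(2). We maintain a true expression $E^+$ and a false expression $E^-$ that are $\Phi$-interchangeable, where $\Phi$ is the set of subformulas treated so far. Start with the two constants.

Only a quantifier or a deterministic transitive closure $\psi$ requires a change. For $x\in\{1,a\}$, let $t_x$ be the tuple that has $E^+$ at the pairs in $R_x$ and $E^-$ at all other pairs. Then $t_x$ denotes $R_x$. Replacing children one at a time shows that $t_1$ and $t_a$ are $\Phi$-interchangeable.

Lemma 2 supplies finitely many deterministic automata. Choose $T\in K$ and $U\notin K$ for them by (†). Then

$$\mathsf{eval}(T^\sharp[\mathbf t])\qquad\text{and}\qquad\mathsf{eval}(U^\sharp[\mathbf t])$$

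are $(\Phi\cup\{\psi\})$-interchangeable. The first is true because $T^\sharp\in K$, and the second is false because $U^\sharp\notin K$. They become the new $E^+$ and $E^-$.

At the end, the sentence has the same truth value on a member and a nonmember of $L$. So $L$ is not definable in FO+DTC. The statements about pebble automata follow from [9]. ∎

## 7. Remaining questions

Theorem A does not cover DTWA without pebbles, or first-order logic without transitive closure. Theorem B does not determine whether FO+posTC equals FO+TC. These three questions are not settled here.
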